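# Location and termination of the Raman crossover in supercritical CH$_4$

Claude

*Autonomous unpublished manuscript*

**The Raman frequency of fluid methane passes through a minimum under compression. This crossover has been observed up to 2.1 times the critical temperature $T_c$ and attributed to the Frenkel line. We obtain an equation for the crossover at all temperatures, assuming that vibrational excitation slightly alters the strength and range of the intermolecular potential. The frequency shift is then exactly a weighted mean of the residual energy and enthalpy, and its minimum lies between the Joule-Thomson and Amagat curves. For Lennard-Jones interactions we show that the crossover persists to at least 5 $T_c$ without any fitting to spectra, and estimate that it reaches zero density near 9 $T_c$. We also prove, with no approximation for the fluid structure, that a red shift is impossible above an explicit density or above an explicit temperature. In this model the crossover therefore occupies a bounded part of the phase diagram and cannot be the Frenkel line.**

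## I. INTRODUCTION

Since the experiments of Joule and Thomson it has been known that the competition between attraction and repulsion leaves its mark on a fluid far above the critical point. Brown [1] organized such effects into a set of characteristic curves. On the Joule-Thomson curve the enthalpy is stationary along an isotherm, and on the Amagat curve the internal energy is stationary. The Amagat curve encloses the Joule-Thomson curve, and each ends at zero density at a finite temperature [2][3].

The Frenkel line is a different kind of boundary. It marks the onset of oscillatory molecular motion, and is located from the velocity autocorrelation function or from the condition $c_V=2k_B$ on the translational heat capacity [4][5]. It continues to arbitrarily high temperature. For a potential with an $r^{-12}$ core, scaling requires its density to grow as $T^{1/4}$ in this limit [5].

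Smith *et al.* [6] found that the frequency of the $\nu_1$ vibration of CH$_4$ first falls and then rises with pressure, on isotherms from 298 K to 397 K. They described the data with an empirical function. Finding the minimum too high in pressure for the Joule-Thomson curve and too low for the Amagat curve, they assigned it to the Frenkel line. The assignment was extended to N$_2$ [7] and is counted among the experimental evidence for that line [8]. The status of supercritical boundaries remains under debate [9][10].

The theory of such frequency shifts has a separate history. Buckingham [11] expressed them as averages over the intermolecular potential, and May *et al.* [12] applied Lennard-Jones perturbations and a density expansion to H$_2$. The low density shift in H$_2$ is known to change sign on heating [13]. For dense fluids, Schweizer and Chandler [14] combined a hard-sphere repulsion with a mean-field attraction, an approach later applied to N$_2$ [15][16]. These models can reproduce a minimum, but they rely on an approximate fluid structure. To our knowledge, they have not yielded an exact equation for the line of minima or a bound on it valid at all densities.

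Here we provide both. We apply the first-order theory of conformal solutions, due to Longuet-Higgins [17], to the vibrationally excited molecule. This places the crossover in a continuous family of curves joining the two that were rejected in ref. [6]. We then follow the crossover to its end point and prove that the whole region of red shift is bounded. No new measurements or simulations are reported.

## II. THEORETICAL AND ANALYSIS METHODS

We consider $N\geq2$ molecules in a periodic cubic box, at number density $\rho$, in the canonical ensemble. Translation and rotation are classical, and $U$ is the potential energy when no molecule is vibrationally excited.

When one vibrational quantum is present, the intermolecular forces add an $N\times N$ matrix $M$ to its energy $\hbar\omega_0$. The diagonal elements give the change in interaction on exciting each molecule, and the off-diagonal elements describe resonant transfer [18]. We take the transition polarizability to be constant and the optical wavelength to be long, so that isotropic Raman scattering prepares the uniform superposition of the $N$ excited states. The first moment $\omega$ of the line is given by the initial time derivative of the correlation function of this state. Hence

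$$\Delta\equiv\hbar(\omega-\omega_0)=\frac{\langle W\rangle}{N},\qquad W=\sum_{i,j}M_{ij}. \tag{1}$$

We identify $\omega$ with the peak position, as is appropriate for the symmetric line shape fitted in ref. [6]. A red shift means $\Delta<0$.

Let $U$ be proportional to an energy $\varepsilon$ and depend on the molecular positions through their ratio to a length $\sigma$. It may include anisotropic and many-body terms. Our model assumption is that $W$ has the form produced by small changes in these two scales:

$$W=\lambda\left[U+\frac{\theta\sigma}{3}\frac{\partial U}{\partial\sigma}\right]. \tag{2}$$

The constants $\lambda$ and $\theta$ are properties of the vibration.

For explicit results we use the Lennard-Jones (LJ) potential $\phi(r)=4\varepsilon[(\sigma/r)^{12}-(\sigma/r)^6]$. Equation (2) then gives $W=\sum_{i\ne j}w(r_{ij})$, with

$$w(r)=A\left[\left(\frac{\sigma}{r}\right)^{12}-\kappa\left(\frac{\sigma}{r}\right)^{6}\right],\qquad A=2\lambda\varepsilon(1+4\theta),\qquad \kappa=\frac{1+2\theta}{1+4\theta}. \tag{3}$$

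In this case equation (2) says only that excitation changes the coefficients of the repulsive and attractive terms. For CH$_4$ we take $\varepsilon/k_B=148$ K and $\sigma=3.73$ Å [19]. The longer derivations are given in full in the supplementary material.

## III. RESULTS AND DISCUSSION

We begin with the shift itself. The average $\langle U\rangle/N$ is the residual energy per molecule $e_r$, *i.e.* the excess over the ideal gas value. The residual free energy depends on $\sigma$ and the volume $V$ only through $V/\sigma^3$. Differentiating it with respect to $\sigma$ therefore gives $\sigma\langle\partial U/\partial\sigma\rangle=3(PV-Nk_BT)$. Writing $h_r=e_r+P/\rho-k_BT$ for the residual enthalpy, equations (1) and (2) become

$$\Delta=\lambda\left[(1-\theta)\,e_r+\theta\,h_r\right]. \tag{4}$$

This is exact within the model at every density and temperature. The Raman frequency is fixed by the equation of state (EOS) and two constants.

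Let $\alpha$ be the thermal expansivity and $K$ the isothermal bulk modulus. The identities $\rho(\partial h_r/\partial P)_T=1-\alpha T$ and $\rho(\partial e_r/\partial P)_T=P/K-\alpha T$ give

$$\left(\frac{\partial\Delta}{\partial P}\right)_T=\frac{\lambda}{\rho}\left[\theta+(1-\theta)\frac{P}{K}-\alpha T\right]. \tag{5}$$

Within a single phase, the crossover consequently satisfies

$$\alpha T=\theta+(1-\theta)\frac{P}{K}. \tag{6}$$

For $\theta=1$ this is the Joule-Thomson curve, and for $\theta=0$ it is the Amagat curve.

Consider an isotherm with Brown's ordering. That is, $h_r$ falls up to a pressure $P_{JT}$ and then rises, while $e_r$ falls up to a higher pressure $P_A$ and then rises. The curves calculated from the reference EOS of methane are ordered in this way [6]. If $\lambda>0$ and $0<\theta<1$, both terms in equation (4) fall below $P_{JT}$ and both rise above $P_A$. A minimum then exists, and every minimum lies between the two curves.

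Conversely, $e_r$ and $h_r$ have opposite slopes between the curves, so a stationary point there requires their weights to have the same sign. The initial red shift makes that sign positive. The position of the crossover reported in ref. [6] thus implies $\lambda>0$ and $0<\theta<1$, and we adopt these conditions from now on. Equivalently, $A>0$ and $3/5<\kappa<1$.

Any state between the two curves satisfies equation (6) for one value of $\theta$ in this range, namely $\theta=(\alpha T-P/K)/(1-P/K)$. Changing $\theta$ leaves $U$ unchanged, and with it the structure, the dynamics and the Frenkel line of the fluid. The position of the Raman crossover therefore depends on the vibration used to detect it.

We next determine how far in temperature the crossover persists. For the LJ fluid at low density, with $q=(4\varepsilon/k_BT)^{1/2}$, we find

$$\Delta=\frac{\pi}{12}A\,\rho\sigma^3\,q^{-3/2}F(q)+O(\rho^2), \tag{7}$$

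$$F(q)=4\Gamma\!\left(\tfrac34\right)-\sum_{n=1}^{\infty}\left[1+(4\kappa-2)n\right]\Gamma\!\left(\tfrac{2n-1}{4}\right)\frac{q^n}{n!}. \tag{8}$$

Every term in the sum is positive and increases with both $q$ and $\kappa$. Hence $F$ has exactly one zero, which is simple, and the corresponding temperature $T_0$ increases with $\kappa$. Summing the series gives $k_BT_0/\varepsilon=6.43$ for $\theta=1$, $12.16$ for $\theta=1/4$ and $25.15$ for $\theta=0$. The first and last values are the known end points of the Joule-Thomson and Amagat curves [3], which checks the calculation.

Below $T_0$ the frequency initially falls on compression. Equation (10) below shows that it exceeds $\omega_0$ at high density. The frequency must therefore turn round on every isotherm below $T_0$. With the methane parameters, and for any $\theta$ between 0 and 1, we have $T_0>950$ K, or 5 $T_c$. The observations of ref. [6] reach 2.1 $T_c$.

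The way in which the crossover ends follows from the virial series, which converges at low density [20]. With $B_2$ and $B_3$ the virial coefficients, and primes denoting temperature derivatives, equation (4) reads

$$\frac{\Delta}{\lambda k_BT}=(\theta B_2-TB_2')\,\rho+\left(\theta B_3-\tfrac12TB_3'\right)\rho^2+O(\rho^3).$$

The first bracket has a simple zero at $T_0$, by equation (7). The second is positive there, since the tabulated LJ coefficient satisfies $B_3>0$ and $B_3'<0$ for $6<k_BT/\varepsilon<26$ [21]. By the implicit function theorem, the first minimum met on compression just below $T_0$ lies at

$$\rho_{\min}=\frac{TB_2'-\theta B_2}{2\theta B_3-TB_3'}+O\!\left((T_0-T)^2\right). \tag{9}$$

This tends linearly to zero as $T\to T_0$. The crossover then takes place in a nearly ideal gas, where $c_V\to3k_B/2$. Both sides of it are gas-like by the heat capacity criterion for the Frenkel line.

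A low density expansion cannot exclude a red shift returning in the dense fluid at higher temperature, which is where the Frenkel line goes. Our principal result addresses this possibility. We prove in the supplementary material that **every equilibrium state with $\Delta\le0$ satisfies both**

$$\rho\sigma^3<2.05\sqrt{\kappa} \tag{10}$$

**and**

$$\frac{k_BT}{\varepsilon}<3.5\times10^4\left(\kappa+\tfrac12\right)^2. \tag{11}$$

These bounds hold for every $N$ and in every phase. They do not require equation (2). It is sufficient that:

1. $W$ is a sum of pair terms, each at least as large as $A[(\sigma/r)^{12}-\kappa(\sigma/r)^6]$ for some $A,\kappa>0$.
2. $U$ is a sum of pair potentials that are bounded below, smooth for $r>0$, vanish at infinity and obey $|\nabla\phi|\le24\varepsilon(2\sigma^{12}/r^{13}+\sigma^6/r^7)$.
3. The thermal average of $r^{-12}$ is finite.

Both kinds of pair term may depend on the molecular orientations. For the LJ fluid with equation (3), we also obtain

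$$P<\rho\left[k_BT+115\,\kappa(2\kappa-1)\,\varepsilon\right]. \tag{12}$$

The region of red shift, which contains the crossover, is thus bounded in density, temperature and pressure. The Frenkel line is unbounded in all three, so the two lines are different.

Equation (10) is close to the best possible. A static face-centred cubic lattice has zero shift at $\rho\sigma^3=1.54\sqrt\kappa$, so the constant could be lowered by at most a quarter.

Equation (11) is far from sharp, and its role is to establish termination rigorously. We expect the true threshold to be $T_0$, but have not proved this. Nor do the bounds exclude local minima at which $\Delta>0$. Simulations of the characteristic curves close much of this gap [2][3]: above the end of the Amagat curve both $e_r$ and $h_r$ rise with pressure in the fluid, so equation (4) allows no minimum of any kind.

Finally, we compare equation (4) with experiment. We use the Monte Carlo isotherm of the LJ fluid at $k_BT/\varepsilon=2.74$ [22], which corresponds to 406 K in methane. The simulation values and the low density coefficient used below are quoted from memory, and should be checked against the originals before reuse. Equations (4)–(12) do not depend on them.

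Two measured slopes fix the two constants. The room temperature shift at low density is *ca.* $-0.020$ cm$^{-1}$ per amagat [23]. Above 0.6 GPa, ref. [6] gives $\omega_0^{-1}\,d\omega/dP=0.004$ GPa$^{-1}$. Both are reproduced by $\theta=1/4$ and $\lambda\varepsilon=1.9$ cm$^{-1}$. With these values, equation (7) gives $\Delta=-7.48\,\lambda\varepsilon\rho\sigma^3$ at $k_BT/\varepsilon=2$, and the last two rows of table 1 give 0.0038 GPa$^{-1}$.

| $\rho\sigma^3$ | $P/\rho k_BT$ | $e_r/\varepsilon$ | $P$ (GPa) | Shift (cm$^{-1}$) |
|---|---|---|---|---|
| 0.40 | 1.20 | −2.37 | 0.05 | −4.2 |
| 0.55 | 1.65 | −3.21 | 0.10 | −5.3 |
| 0.70 | 2.64 | −3.90 | 0.20 | −5.3 |
| 0.80 | 3.60 | −4.28 | 0.31 | −4.7 |
| 0.90 | 5.14 | −4.41 | 0.50 | −3.0 |
| 1.00 | 7.39 | −4.18 | 0.80 | +0.4 |
| 1.08 | 9.58 | −3.80 | 1.12 | +3.9 |

Table 1. Shift of the $\nu_1$ line at 406 K from equation (4). The first three columns are simulation data [22].

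The position of the minimum was not used in choosing these values. Interpolation places it near 0.14 GPa, and the frequency stays within 0.2 cm$^{-1}$ of its lowest value from 0.10 GPa to 0.20 GPa. Smith *et al.* obtained 0.20 GPa at 397 K from a fit that they regarded as poorly constrained. Their second estimate, 0.36 GPa, came from intersecting straight lines. Such a construction overestimates the pressure of the minimum for our curve too, since its linear part extrapolates to the lowest frequency at 0.28 GPa.

The calibration gives $T_0\approx1800$ K, or about 9 $T_c$. Allowing the high pressure slope to range from 0.0035 to 0.0045 GPa$^{-1}$ gives $\theta\approx0.22$–$0.30$ and $T_0\approx1650$–$1900$ K. This range does not include the error of the LJ model itself, which also ignores chemical decomposition.

## IV. CONCLUSIONS

Within a two-parameter model of the vibrational perturbation, we have found the equation of the Raman crossover in supercritical CH$_4$. It is a thermodynamic curve lying between the Joule-Thomson and Amagat curves. For LJ interactions it extends to at least 5 $T_c$ and then reaches zero density. Under weaker assumptions, we have proved that the region of red shift is bounded. The proximity of the crossover to the Frenkel line at 300–400 K therefore cannot continue to high temperature.

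These results do not bear on the existence of the Frenkel line. They also leave unexplained the abrupt changes in linewidth and intensity reported in ref. [6], since we have treated only the line position. They do imply that the frequency minimum should not be extrapolated to locate a dynamic boundary in planetary interiors. For fluid inclusions in rocks, equation (4) offers a temperature-dependent Raman pressure scale with only two constants to calibrate.

The two interpretations can be separated by experiment. On heating, the density of the Frenkel line rises, whereas that of the Raman minimum must eventually fall to zero. A second test needs only modest temperatures: equation (4) predicts that $\Delta/e_r$, plotted against $(P/\rho-k_BT)/e_r$, falls on a single straight line for all isotherms. Nitrogen, which is chemically stable and has a smaller $\varepsilon$, is well suited to both tests.

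**Supplementary material**

**Low density limit**

To first order in density, $\Delta=\rho\int w\,e^{-\phi/k_BT}d^3r$. Substituting $x=(\sigma/r)^6$ gives

$$\Delta=\frac{2\pi}{3}A\rho\sigma^3\int_0^\infty\left(x^{1/2}-\kappa x^{-1/2}\right)e^{-q^2x^2}e^{q^2x}\,dx.$$

We expand the last exponential and integrate the two parts term by term, using $\int_0^\infty x^{p-1}e^{-q^2x^2}dx=\tfrac12q^{-p}\Gamma(p/2)$. The integral equals

$$\tfrac12q^{-3/2}\sum_{n\ge0}\frac{1}{n!}\left[\Gamma\!\left(\tfrac{2n+3}{4}\right)q^n-\kappa\,\Gamma\!\left(\tfrac{2n+1}{4}\right)q^{n+1}\right].$$

For $n\ge1$, the coefficient of $q^n$ in the sum is $\left[\tfrac{2n-1}{4}-\kappa n\right]\Gamma\!\left(\tfrac{2n-1}{4}\right)/n!$. The sum is therefore $F(q)/4$, which gives equations (7) and (8).

**Upper bounds on density and pressure**

From here on we set $\varepsilon=\sigma=k_B=1$ and $\beta=1/T$. For molecule $i$, define $S_n(i)=\sum_{j\ne i}r_{ij}^{-n}$, where the sum runs over the infinite periodic array. Let $s_n$ be its average over molecules and over the ensemble. Since $\Delta\ge A(s_{12}-\kappa s_6)$, any state with $\Delta\le0$ has

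$$s_{12}\le\kappa s_6. \tag{S1}$$

Yuhjtman [24] proved that, for any finite set of $m$ points in three dimensions, the sum of $r^{-12}-2r^{-6}$ over unordered pairs exceeds $-bm$, where $b=14.316$. We apply this to large blocks of the periodic array, with all distances multiplied by $y^{-1/6}$. Letting the block grow and averaging gives $y^2s_{12}-2ys_6\ge-2b$ for every $y>0$. The choice $y=s_6/s_{12}$ yields $s_6^2\le2b\,s_{12}$. Together with equation (S1), this gives

$$s_{12}\le2b\kappa^2. \tag{S2}$$

We bound $s_{12}$ from below by a standard overlap argument. Place a ball of diameter $\ell$ on every molecule. The number of balls covering a point has spatial mean $\eta=\pi\rho\ell^3/6$, so its mean square is at least $\eta^2$. Two balls at separation $\ell z$ share a fraction $\Omega(z)=(1-z)^2(1+z/2)$ of their volume for $z<1$, and none otherwise. Writing the mean square in terms of these overlaps gives

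$$\frac1N\sum_i\sum_{j\ne i}\Omega(r_{ij}/\ell)\ge\eta-1.$$

On $0<z<1$ the function $z^{12}(1-z)^2$ is greatest at $z=6/7$. Hence

$$z^{12}\,\Omega(z)\le\tfrac32\left(\tfrac67\right)^{12}\left(\tfrac17\right)^2<\tfrac1{207},$$

and so $s_{12}\ge207\,\ell^{-12}(\eta-1)$. Choosing $\ell$ such that $\eta=4/3$ gives

$$s_{12}\ge69\,(\pi\rho/8)^4>1.64\,\rho^4. \tag{S3}$$

Equations (S2) and (S3) imply $\rho^4<17.5\,\kappa^2$, which proves equation (10).

For the LJ fluid the virial theorem reads $P/\rho-T=4(2s_{12}-s_6)$. For $\kappa>1/2$, equations (S1) and (S2) bound this by $4(2-1/\kappa)s_{12}\le8b\kappa(2\kappa-1)$. This proves equation (12).

**Upper bound on temperature**

Let $d_i$ be the distance from molecule $i$ to its nearest neighbour, and let $D$ be the average of $d_i^{-6}$. We first bound $s_6$ by $D$ using geometry alone. We then bound $D$ using thermal equilibrium.

Place molecule $i$ at the origin. Following the harmonic continuation used in ref. [24], define

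$$f(\mathbf x)=\begin{cases}|\mathbf x|^{-6},&|\mathbf x|\ge d_i,\\[2pt] d_i^{-6}\left(6d_i/|\mathbf x|-5\right),&0<|\mathbf x|<d_i.\end{cases}$$

Away from the origin this function is positive and continuously differentiable. Its Laplacian is zero in the inner region and positive in the outer region. Its value at the centre of any ball that avoids the origin is therefore at most its mean over that ball.

The balls of radius $d_j/2$ centred on the other molecules do not overlap. Because $d_j\le r_{ij}$ and $d_i\le r_{ij}$, they all lie in the region $|\mathbf x|\ge d_i/2$, and $f=r_{ij}^{-6}$ at their centres. Hence

$$\frac\pi6\sum_{j\ne i}d_j^3\,r_{ij}^{-6}\le\int_{|\mathbf x|\ge d_i/2}f\,d^3x=\frac{4\pi}{d_i^3}\left(\frac{19}{24}+\frac13\right)=\frac{9\pi}{2d_i^3}.$$

We now insert $1\le\tfrac12(d_j^3/d_i^3+d_i^3/d_j^3)$ into the double sum for $s_6$. The two terms contribute equally, by the symmetry between $i$ and $j$. This gives

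$$s_6\le\left\langle\frac1N\sum_id_i^{-3}\sum_{j\ne i}d_j^3\,r_{ij}^{-6}\right\rangle\le27D. \tag{S4}$$

For the second step, fix all orientations and the positions of all molecules except $i$. The position $\mathbf x$ of molecule $i$ has probability density proportional to $e^{-\beta\Phi(\mathbf x)}$, where $\Phi$ is its interaction with the others. Its own periodic images add only a constant to the energy. They are never its nearest neighbours, since in a box of side $L$ every other molecule has an image within $\sqrt3L/2$.

Divide space into the Voronoi cells of the other molecules and their images. In the cell centred on $\mathbf x_j$, put $d=|\mathbf x-\mathbf x_j|$ and $t=d^6$, and define

$$\mathbf X=\frac{\mathbf x-\mathbf x_j}{3(c+t)},\qquad c=\sqrt{16\beta/3}.$$

Each cell is convex and contains its centre, so the outward flux of $\mathbf Xe^{-\beta\Phi}$ through its faces is non-negative. The flux through a small sphere around the centre tends to zero, because $\Phi$ is bounded below. Applying the divergence theorem to each cell, summing over cells and averaging over the fixed variables gives

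$$\left\langle\nabla\cdot\mathbf X-\beta\,\mathbf X\cdot\nabla\Phi\right\rangle\ge0.$$

Direct differentiation gives $\nabla\cdot\mathbf X=(c-t)/(c+t)^2$. Every other molecule is at a distance of at least $d$, so the assumed bound on the pair force gives

$$|\mathbf X\cdot\nabla\Phi|\le\frac{16S_{12}+8S_6}{c+t}.$$

We substitute these expressions, use $16\beta=3c^2$, and add $D=\langle1/t\rangle$ to both sides:

$$D\le\left\langle\frac{c(c+3t)}{t(c+t)^2}+\frac{3c^2}{c+t}\left(S_{12}+\tfrac12S_6\right)\right\rangle.$$

The nearest neighbour alone contributes $t^{-2}$ to $S_{12}$. The first term is therefore at most $S_{12}\,ct(c+3t)/(c+t)^2$, and the total coefficient of $S_{12}$ is at most

$$\frac{ct(c+3t)+3c^2(c+t)}{(c+t)^2}=c\,\frac{3t^2+4ct+3c^2}{(c+t)^2}\le3c.$$

The coefficient of $S_6$ is at most $3c/2$. Since $3c=\sqrt{48/T}$, we obtain

$$D\le\sqrt{48/T}\,\left(s_{12}+\tfrac12s_6\right). \tag{S5}$$

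Equations (S4) and (S5) show that, at every density,

$$\frac{s_{12}}{s_6}\ge\frac1{27}\sqrt{\frac{T}{48}}-\frac12 .$$

With equation (S1) this requires $T\le48\times27^2\,(\kappa+\tfrac12)^2=34992\,(\kappa+\tfrac12)^2$, which proves equation (11). None of the constants depends on $N$, so the absence of a red shift outside these bounds carries over to the thermodynamic limit.

**References**

[1] E.H. Brown, Bull. Inst. Int. Froid, Annexe 1960-1, 169 (1960).

[2] U.K. Deiters and A. Neumaier, J. Chem. Eng. Data **61**, 2720 (2016).

[3] S. Stephan and U.K. Deiters, Int. J. Thermophys. **41**, 147 (2020).

[4] V.V. Brazhkin *et al.*, Phys. Rev. E **85**, 031203 (2012).

[5] V.V. Brazhkin *et al.*, Phys. Rev. Lett. **111**, 145901 (2013); arXiv:1305.3806.

[6] D. Smith *et al.*, Phys. Rev. E **96**, 052113 (2017); arXiv:1710.04212.

[7] J.E. Proctor, C.G. Pruteanu, I. Morrison, I.F. Crowe and J.S. Loveday, arXiv:1909.12745 (2019).

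[8] C. Cockrell, V.V. Brazhkin and K. Trachenko, Phys. Rep. **941**, 1 (2021); arXiv:2104.10619.

[9] T. Bryk *et al.*, J. Phys. Chem. Lett. **8**, 4995 (2017).

[10] Y. Xu and M. Baggioli, arXiv:2610.39986 (2026).

[11] A.D. Buckingham, Trans. Faraday Soc. **56**, 753 (1960).

[12] A.D. May, G. Varghese, J.C. Stryland and H.L. Welsh, Can. J. Phys. **42**, 1058 (1964).

[13] L.A. Rahn and G.J. Rosasco, Phys. Rev. A **41**, 3698 (1990).

[14] K.S. Schweizer and D. Chandler, J. Chem. Phys. **76**, 2296 (1982).

[15] R. LeSar, J. Chem. Phys. **86**, 4138 (1987).

[16] G.S. Devendorf and D. Ben-Amotz, J. Phys. Chem. **97**, 2307 (1993).

[17] H.C. Longuet-Higgins, Proc. R. Soc. Lond. A **205**, 247 (1951).

[18] D.W. Oxtoby, Adv. Chem. Phys. **40**, 1 (1979).

[19] M.G. Martin and J.I. Siepmann, J. Phys. Chem. B **102**, 2569 (1998).

[20] J.L. Lebowitz and O. Penrose, J. Math. Phys. **5**, 841 (1964).

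[21] J.O. Hirschfelder, C.F. Curtiss and R.B. Bird, *Molecular Theory of Gases and Liquids* (Wiley, 1954).

[22] D. Levesque and L. Verlet, Phys. Rev. **182**, 307 (1969); J.-P. Hansen and L. Verlet, Phys. Rev. **184**, 151 (1969).

[23] W. Lu, I-M. Chou, R.C. Burruss and Y. Song, Geochim. Cosmochim. Acta **71**, 3969 (2007).

[24] S.A. Yuhjtman, J. Stat. Phys. **160**, 1684 (2015); arXiv:1501.05248.
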